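\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\cO{{\cal O}}
\def\cB{{\cal B}}
\def\cF{{\cal F}}
\def\ep{\varepsilon}

\begin{document}

\title{{\bf Level one eigenforms with coefficient fields of degree at least a power of $\log k$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In this paper we use congruences with dihedral forms to bound from below the degrees of coefficient fields when the level is $1$ and the weight grows. We write $S_k$ for the space of cusp forms of even weight $k$ on $\SL_2(\Z)$. An eigenform in $S_k$ is always normalized, and $\Q_f$ denotes its field of coefficients.

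Maeda's conjecture (cf. \cite{HM}) predicts that $[\Q_f:\Q]=\dim S_k$, which is about $k/12$. It has been checked for $k\le 14000$ (cf. \cite{GM}), but we know of no lower bound in the literature for the largest of these degrees that tends to infinity with $k$.

More is known when the weight is fixed and the level $N$ grows. If $N$ stays coprime to a fixed prime, Serre \cite{Se97} deduced from the equidistribution of Hecke eigenvalues that the largest degree tends to infinity. Royer \cite{Roy} and Murty and Sinha \cite{MS} showed that it is $\gg\sqrt{\log\log N}$, and Bettin, Perret-Gentil and Radziwi\l\l\ \cite{BPR} that it is $\gg\log\log N$. Eisenstein congruences give $\gg\log N$ for a set of prime levels of positive lower density (cf. \cite{BM}). All these arguments use the fact that the conjugates of a fixed Hecke eigenvalue lie in a bounded interval. Although the equidistribution theorem allows the weight to vary, the passage to degrees does not: in weight $k$ the interval available to $a_2$ contains exponentially many rational integers, and there are only about $k/12$ eigenforms.

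We will bound a residue degree instead, at a prime $p$ that grows with $k$. A character of prime order $m$ of the class group of $\Q(\sqrt{-p})$ gives a dihedral representation modulo $p$, and twists of it occur in $S_k$ for all even $k\ge p^2$. Its field of definition is large if $p$ has large order modulo $m$. Dihedral congruences were used in a similar way, modulo $2$ and in the level aspect, by Lipnowski and Schaeffer \cite{LS}. Our main result is:

\begin{thm}\label{main}
For every sufficiently large even $k$ there is an eigenform $f\in S_k$ such that
$$[\Q_f:\Q]\ge(\log k)^{1/5}.$$
The number of such eigenforms is $k^{1-o(1)}$.
\end{thm}

It is a consequence of the following local statement.

\begin{thm}\label{local}
There is an absolute constant $C$ with the following property. For every power of two $n$ there is a prime $p\le\exp(Cn^{49/10})$ such that, for every even $k\ge p^2$, at least $k/p^2$ eigenforms $f\in S_k$ have in $\Q_f$ a prime above $p$ whose residue degree is divisible by $n$.
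\end{thm}

Wiese \cite{Wi} showed that Maeda's conjecture implies, for every even $n$, that $\PSL_2(\F_{\ell^n})$ is the Galois group of a number field ramified only at $\ell$ for a set of primes $\ell$ of density one. Theorem \ref{local} gives part of this without the conjecture.

\begin{cor}\label{galois}
Let $n\ge2$ be a power of two. For all $\ell$ in a set of primes of positive density there is a Galois extension of $\Q$ with group $\PSL_2(\F_{\ell^n})$ which is unramified outside $\ell$ and $\infty$.
\end{cor}

Most of the work goes into finding the prime $p$. Since Nagell \cite{Na}, the equation $x^2+Dw^2=4z^m$ has been used to produce imaginary quadratic fields with class number divisible by $m$, and Byeon and Lee \cite{BL} obtained such fields whose discriminant has two prime factors. In level one the discriminant has to be prime, and we also need to control its size and its order modulo $m$. For the latter we take $m-1$ divisible by a high power of $2$ and ask that $p$ be a quadratic non-residue. Write $h(-p)$ for the class number of $\Q(\sqrt{-p})$.

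\begin{thm}\label{class}
Let $m\equiv1\pmod 8$ be a prime, let $d$ be the largest power of $3$ dividing $m+1$, and assume that $2^{d/9}>m$. Then there is a prime $p\equiv3\pmod 8$ such that
$$\left(\frac pm\right)=-1,\qquad m\mid h(-p),\qquad \log p\ll m^2d,$$
where the implied constant is absolute.
\end{thm}

To prove it we count modulo $2$ the solutions of $x^2+pw^2=4n$ with $p$ prime. Detecting a prime times a square by a parity count is an old device, which goes back to Bouniakowsky and Liouville. With suitable weights the count is a combination of traces of the Hecke operator $T_n$ in weight $2$. If there were no prime as in Theorem \ref{class}, the primitive solutions for $n=z^m$ would all be $m$-th powers of solutions for $n=z$. We show that $g\mapsto\tr\rho(g^m)$ would then satisfy the trace identity of $\SL_2$ for a certain Galois representation $\rho$ in characteristic $2$, and that the image of $\rho$ is too large for this. The image is controlled by a supercuspidal type at $m$, as with the good dihedral primes of Khare and Wintenberger (cf. \cite{KW}; see also \cite{DW}).

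The bound for $p$ uses the zero-free half-plane for Dedekind zeta functions from the recent preprint of Cureton and Thorner \cite{CT}. This enters at one point only, in Theorem \ref{cheb}(b) below. With the classical effective Chebotarev theorem in its place, the same proof gives Theorem \ref{main} with $(\log\log k)^{2/5}$ instead of $(\log k)^{1/5}$, and gives Corollary \ref{galois} unchanged. We explain this at the end of section 5.

\section{Theorems \ref{main} and \ref{local} via dihedral congruences}

In this section we take Theorem \ref{class} for granted and deduce the other results from it.

\begin{prop}\label{dihedral}
Let $m$ be an odd prime, and let $p\equiv 3\pmod 4$ be a prime different from $m$ such that $m\mid h(-p)$. Let $\nu$ be the order of $p$ in $(\Z/m\Z)^\times/\{\pm1\}$. Then for every even $k\ge p^2$ at least $k/p^2$ eigenforms $f\in S_k$ have in $\Q_f$ a prime above $p$ of residue degree divisible by $\nu$.
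\end{prop}

{\it Proof:} We have $p\ge5$ because $h(-p)>1$. Fix an embedding of $\bar\Q$ in $\bar\Q_p$, and let $\psi$ be a character of order $m$ of the class group of $\Q(\sqrt{-p})$. The theta series of $\psi$ is a newform of weight $1$ and level $p$. For primes $q\ne p$, let $b_q\in\bar\F_p$ be the reduction of its $q$-th eigenvalue. The corresponding Galois representation modulo $p$ is induced from a character of order $m$ of the class group, so it is irreducible. By a twist of $b$ we mean a system $(q^ib_q)_{q\ne p}$ with $i\in\Z$.

Let $M_k$ be the space of modular forms of level one and weight $k$ over $\bar\F_p$, which is the reduction of the same space in characteristic zero, and put
$$W_k=M_k/E_{p-1}M_{k-p+1}.$$
The operators $T_q$ with $q\ne p$ act on both spaces. We use two classical facts.

First, a form of level $p$ with any character is congruent modulo $p$ to a form of level one (cf. \cite{Se73}, Th\'eor\`eme 12), and every system of eigenvalues of level one has a twist in weight at most $p+1$ (cf. \cite{Ed}, Theorem 3.4). Hence a twist of $b$ occurs in $W_{k_0}$ for some even $k_0$ with $0\le k_0\le p+1$.

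Second, multiplication by $E_{p+1}$ gives an injection $W_k\to W_{k+p+1}$, and $T_q(E_{p+1}g)=qE_{p+1}T_qg$ for $g\in W_k$ (cf. \cite{Rob}; see also \cite{Ed}, Proposition 7.2). Hence a twist of $b$ occurs in $W_{k'}$ for every $k'=k_0+i(p+1)$ with $i\ge0$.

The weights $k'$ of this shape that are congruent to $k$ modulo $p-1$ form an arithmetic progression of difference $(p^2-1)/2$, whose first term is at most $(p^2-1)/2$. The number of them not exceeding $k$ is at least
$$\lfloor 2k/(p^2-1)\rfloor\ge k/p^2.$$
Each of the corresponding $W_{k'}$ is a graded piece of the filtration of $M_k$ by the powers of $E_{p-1}$. Therefore the twists of $b$ have total multiplicity at least $k/p^2$ in the semisimplification of $M_k$. This means that at least $k/p^2$ eigenforms of weight $k$ in characteristic zero reduce to a twist of $b$. By irreducibility, the Eisenstein series is not one of them.

Finally, take a split prime $q$ such that $\psi$ is non-trivial at the primes above $q$. Then $b_q=\xi+\xi^{-1}$ with $\xi\in\bar\F_p$ of order $m$. For each of our eigenforms the residue field of $\Q_f$ contains $\xi+\xi^{-1}$, which has degree $\nu$ over $\F_p$. \hfill$\Box$\\

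{\it Proof of Theorem \ref{local}:} After enlarging $C$ we may assume that $n$ is large. Write $2n=2^j$, and let $d$ be the power of $3$ with $27j\le d<81j$. By a result of Chang (cf. \cite{Ch}, Corollary 11), if all the prime factors of $N$ are $N^{o(1)}$, then every reduced class modulo $N$ contains a prime smaller than $N^{12/5+o(1)}$. Taking $N=2^j\cdot3d$ we find a prime $m$ with
$$m\equiv1\pmod{2^j},\qquad m\equiv d-1\pmod{3d},\qquad m\le n^{12/5+o(1)}.$$
Then $d$ is the largest power of $3$ dividing $m+1$, and $2^{d/9}\ge(2n)^3>m$. Let $p$ be the prime given by Theorem \ref{class}. It satisfies
$$\log p\ll m^2d\le n^{24/5+o(1)}\ll n^{49/10}.$$
Since $p$ is not a square modulo $m$, its order modulo $m$ is divisible by $2^j$. Its order in $(\Z/m\Z)^\times/\{\pm1\}$ is therefore divisible by $n$, and Proposition \ref{dihedral} applies. \hfill$\Box$\\

{\it Proof of Theorem \ref{main}:} Apply Theorem \ref{local} to the power of two $n$ with $(\log k)^{1/5}\le n<2(\log k)^{1/5}$. Then $\log p\ll(\log k)^{49/50}$, so $p^2=k^{o(1)}$. \hfill$\Box$\\

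{\it Proof of Corollary \ref{galois}:} Let $f$ be one of the eigenforms of Theorem \ref{local}, of weight $k$. A lift of the Frobenius at $p$ acts on the embeddings of $\Q_f$ with a cycle whose length is divisible by $n$. A suitable power of it has a cycle of length exactly $n$. By Chebotarev's theorem, $\Q_f$ has a prime of residue degree $n$ above $\ell$ for a set of primes $\ell$ of positive density. By \cite{Ri}, for all but finitely many of them the image of the residual representation at this prime is the group of matrices in $\GL_2(\F_{\ell^n})$ with determinant in $(\F_\ell^\times)^{k-1}$. As $n$ is even, the projective image is $\PSL_2(\F_{\ell^n})$. The representation is unramified outside $\ell$ because $f$ has level one. \hfill$\Box$

\section{Counting primes modulo $2$ with the Hurwitz quaternions}

From now on $m$ and $d$ are as in Theorem \ref{class}. In particular $m\equiv2\pmod3$ and $d\ge81$.

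Let $B$ be the algebra of rational Hamilton quaternions, and let $\cO$ be the Hurwitz order. It has class number one and $24$ units. Its residue field at $2$ is $\F_4$, and $\cO/m\cO\cong M_2(\F_m)$. So $\hat\cO^\times$ maps onto the group
$$G=\F_4^\times\times\PGL_2(\F_m),$$
and every element of $\cO$ of norm prime to $2m$ has an image in $G$.

For a complex representation $V$ of $G$, let $S(V)$ be the space of functions $F:B^\times\backslash\hat B^\times\to V$ such that $F(gu)=u^{-1}F(g)$ for all $u\in\hat\cO^\times$. Evaluation at $1$ identifies $S(V)$ with $V^{\cO^\times}$. For $n$ prime to $2m$, the Hecke operator $T_n$ becomes $\frac1{24}\sum b$, where $b$ runs over the elements of $\cO$ of norm $n$. This sum maps $V$ into $V^{\cO^\times}$, and therefore
\begin{equation}\label{trace}
\tr(T_n\mid S(V))=\frac1{24}\sum_{b\in\cO,\ N(b)=n}\tr(b\mid V).
\end{equation}

To a character $\eta$ of $\F_{m^2}^\times/\F_m^\times$ with $\eta^2\ne1$ corresponds a cuspidal representation $\tau_\eta$ of $\PGL_2(\F_m)$ of dimension $m-1$. Its character is $-\eta(\beta)-\eta(\beta)^{-1}$ at a matrix with an eigenvalue $\beta\in\F_{m^2}\setminus\F_m$. At all other matrices it does not depend on $\eta$.

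Fix a character $\chi$ of $\F_{m^2}^\times/\F_m^\times$ of order $d$. For $\beta\in\F_{m^2}^\times$ put
$$\varphi(\beta)=\chi(\beta)^3+\chi(\beta)^{-3}-\chi(\beta)-\chi(\beta)^{-1}\in\Z[\mu_d].$$
This function vanishes on $\F_m^\times$, and
\begin{equation}\label{invariance}
\varphi(e\beta)=\varphi(\beta)=\varphi(\beta^m)\qquad\text{for all } e\in\F_m^\times.
\end{equation}
Given integers $x$ and $n$, we put $\varphi(x,n)=\varphi(\beta)$ if $X^2-xX+n$ is irreducible modulo $m$ with root $\beta$, and $\varphi(x,n)=0$ otherwise. So $\varphi(x,n)$ is the character of $\tau_\chi-\tau_{\chi^3}$ at any invertible matrix of trace $x$ and determinant $n$.

Let $\omega$ be a non-trivial character of $\F_4^\times$, and consider the virtual representation
$$V_0=(2\cdot{\bf 1}-\omega-\omega^2)\otimes(\tau_\chi-\tau_{\chi^3}).$$
Extending traces by linearity, we define
$$\Lambda(T_n)=\frac12\tr(T_n\mid S(V_0)).$$
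At an element of $\cO$ of odd norm, the character $2-\omega-\omega^2$ equals $3$ if the reduced trace is odd and $0$ if it is even. The elements of odd trace $x$ and norm $n$ are the $\frac12(x+y_1{\bf i}+y_2{\bf j}+y_3{\bf k})$ with $y_1^2+y_2^2+y_3^2=4n-x^2$. This number is $3$ modulo $8$, which forces the $y_i$ to be odd. Let $r(D)$ be the number of ordered triples of positive integers whose squares add up to $D$. Taking into account the $16$ choices of signs, (\ref{trace}) gives
\begin{equation}\label{lambda}
\Lambda(T_n)=\sum_{\substack{0<x<2\sqrt n\\ x\ {\rm odd}}}\varphi(x,n)\,r(4n-x^2).
\end{equation}

For $n=1$ there is a single term. The polynomial $X^2-X+1$ is irreducible modulo $m$, and its roots have order $3$ in $\F_{m^2}^\times/\F_m^\times$. Since $\chi$ is faithful on the $3$-Sylow subgroup of this group, we get
\begin{equation}\label{one}
\Lambda(T_1)=3.
\end{equation}

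\begin{lem}\label{parity}
Let $D\equiv3\pmod8$ be positive. Then $r(D)$ is odd if and only if $D=pw^2$ with $p$ prime and $v_p(w)$ even.
\end{lem}

{\it Proof:} Exchanging $y_2$ and $y_3$, we see that $r(D)$ has the same parity as the number of solutions of $y_1^2+2y_2^2=D$ in positive integers. That number is half the number of ideals of norm $D$ in $\Z[\sqrt{-2}]$. There are no such ideals if an inert prime divides $D$ to an odd power. Otherwise there are $\prod(v_q(D)+1)$ of them, where $q$ runs over the split primes. So $r(D)$ is odd exactly when a single prime $p$ divides $D$ to an odd power, $v_p(D)\equiv1\pmod4$, and $p$ splits. The last condition is automatic, because $p\equiv D\equiv3\pmod8$. \hfill$\Box$\\

Call a prime $p$ {\it admissible} if $p\equiv3\pmod8$ and $\left(\frac pm\right)=-1$. Then both $2$ and $m$ are inert in $\Q(\sqrt{-p})$. For $n$ prime to $2m$, let $\cB_p(n)$ be the set of elements
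$$\beta=\frac{x+w\sqrt{-p}}2,\qquad x,w\ \text{odd integers},$$
of norm $n$, taken up to sign and conjugation. Put $\ep(\beta)=1$ if $v_p(w)$ is even and $\ep(\beta)=0$ otherwise, and define $\varphi(\beta)$ by reducing $\beta$ modulo $m$.

If $4n-x^2=pw^2$ and $\varphi(x,n)\ne0$, then $-p$ is not a square modulo $m$, so $p$ is admissible. Hence (\ref{lambda}) and Lemma \ref{parity} give
\begin{equation}\label{count}
\Lambda(T_n)\equiv\sum_{p\ {\rm admissible}}\ \sum_{\beta\in\cB_p(n)}\ep(\beta)\varphi(\beta)\pmod2.
\end{equation}

The class numbers enter through the next proposition.

\begin{prop}\label{powers}
Let $z$ be a square-free positive integer prime to $2m$. Suppose that $m\nmid h(-p)$ for every admissible $p\le4z^m$. Then
\begin{equation}\label{compare}
\sum_{e\mid z}\Lambda(T_{z^m/e^2})\equiv\Lambda(T_z)\pmod2.
\end{equation}
\end{prop}

{\it Proof:} We expand both sides by (\ref{count}) and compare the contributions of one admissible prime $p$. We may assume $p\le4z^m$, since otherwise both are zero.

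Multiplication by $e$ identifies $\cB_p(z^m/e^2)$ with the set of elements of $\cB_p(z^m)$ that are divisible by $e$. By (\ref{invariance}), the contribution of $p$ to the left side is therefore
$$\sum_{\beta\in\cB_p(z^m)}c(\beta)\varphi(\beta),\qquad\text{where}\quad c(\beta)=\sum_{e\mid z,\ e\mid\beta}\ep(\beta/e).$$
If a rational prime $q\ne p$ divides $\beta$, the terms of $c(\beta)$ come in equal pairs indexed by $e$ and $eq$, so $c(\beta)$ is even. Let $\cB'$ be the set of the remaining $\beta$. If $p\nmid z$, then $c(\beta)=\ep(\beta)$ on $\cB'$. If $p\mid z$, then $p$ divides every $\beta\in\cB'$, and $c(\beta)=\ep(\beta)+\ep(\beta/p)=1$.

We claim that $\gamma\mapsto\gamma^m$ is a bijection from $\cB_p(z)$ to $\cB'$. An integer of $\Q(\sqrt{-p})$ of odd norm has odd trace exactly when its image in $\F_4^\times$ is not $1$. Since $3\nmid m$, this holds for $\gamma$ if and only if it holds for $\gamma^m$. If $\gamma$ has square-free norm, no rational prime other than $p$ divides $\gamma^m$. So the map is well defined. It is injective because the group of units has order prime to $m$.

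Now let $\beta\in\cB'$. Every prime $q\ne p$ dividing $z$ splits, and only one of the two primes above it divides $\beta$. Hence $(\beta)={\mathfrak z}^m$ for an ideal ${\mathfrak z}$ of norm $z$. This ideal is principal because $m\nmid h(-p)$. As every unit is an $m$-th power, $\beta=\gamma^m$ for a generator $\gamma$ of ${\mathfrak z}$. This proves the claim.

We have $\varphi(\gamma^m)=\varphi(\gamma)$ by (\ref{invariance}), so it remains to see that $c(\gamma^m)=\ep(\gamma)$. Write $\gamma=(x+w\sqrt{-p})/2$. If $p\mid z$, the equation $x^2+pw^2=4z$ shows that $p\nmid w$, so both numbers equal $1$. If $p\nmid z$, then
$$\frac{\gamma^m-\bar\gamma^m}{\gamma-\bar\gamma}\equiv m\gamma^{m-1}\not\equiv0\pmod{\sqrt{-p}},$$
and so $c(\gamma^m)=\ep(\gamma^m)=\ep(\gamma)$. \hfill$\Box$

\section{A Galois representation in characteristic $2$}

Let $V$ be one of the six irreducible representations occurring in $V_0$. The space $S(V)$ has a basis of eigenvectors for the $T_n$. By the Jacquet--Langlands correspondence (cf. \cite{JL}), each system of eigenvalues is that of a newform $f$ of weight $2$ and trivial character, whose level is divisible only by the primes $2$ and $m$. Its local component at $m$ is the supercuspidal representation of depth zero containing $\tau_\eta$, where $\eta$ is $\chi$ or $\chi^3$.

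Let $\cF$ be the set of newforms obtained from the six spaces. It has at most $6m$ elements. The traces (\ref{trace}) lie in $\Q(\mu_d)$, so $\cF$ is stable under $\Gal(\bar\Q/\Q(\mu_d))$.

Fix an embedding of $\bar\Q$ in $\bar\Q_2$. For $f\in\cF$, let $\bar\rho_f:G_\Q\to\SL_2(\bar\F_2)$ be the residual representation of $f$. It is unramified outside $2m$.

\begin{lem}\label{image}
For every $f\in\cF$ the image of $\bar\rho_f$ is conjugate to $\SL_2(\F_Q)$, where $Q$ is a power of $2$ larger than $m$.
\end{lem}

{\it Proof:} By \cite{Ca86}, the inertia group at $m$ acts through $\eta\oplus\eta^{-1}$, where $\eta$ is regarded as a character of tame inertia. The order of $\eta$ is $d$ or $d/3$. It is odd, so it does not change under reduction. Conjugation by Frobenius exchanges $\eta$ and $\eta^m=\eta^{-1}$, which are distinct. Thus $\bar\rho_f$ is already irreducible on the decomposition group at $m$.

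By Dickson's classification, an irreducible finite subgroup of $\SL_2(\bar\F_2)$ is either dihedral of twice odd order or conjugate to some $\SL_2(\F_Q)$. Suppose the image is dihedral. Its cyclic subgroup of index $2$ cuts out a quadratic field. This field is unramified at $m$, because inertia there has image of odd order, so it is contained in $\Q(\mu_8)$. As $m\equiv1\pmod8$, the prime $m$ splits in it. The decomposition group at $m$ then has cyclic image, which is a contradiction.

So the image is conjugate to $\SL_2(\F_Q)$. The field $\F_Q$ contains $\zeta+\zeta^{-1}$ for some $\zeta$ of order $d/3$. Since $2$ is a primitive root modulo every power of $3$, this element has degree $d/9$ over $\F_2$. Hence $Q\ge2^{d/9}>m$. \hfill$\Box$\\

Put $R=\Z_2[\mu_d]$ and $\F=R/2R$. This is a field with at most $2^d$ elements. Let $\T$ be the $R$-subalgebra of $\prod_{f\in\cF}\bar\Q_2$ generated by the elements $T_n=(a_n(f))_f$ with $n$ prime to $2m$. It is free over $R$ of rank $|\cF|$, and by the Hecke relations the $T_n$ span it as an $R$-module.

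By its definition, $\Lambda$ is a linear combination of the coordinates, so it is an $R$-linear form on $\T$. By (\ref{lambda}) it takes values in $R$. Let
$$I=\{a\in\T:\ \Lambda(a\T)\subset2R\},\qquad A=\T/I,$$
and let $\lambda:A\to\F$ be the form induced by $\Lambda$. Then $A$ is an $\F$-algebra, and the pairing $(a,b)\mapsto\lambda(ab)$ on it is non-degenerate. By (\ref{one}) we have $A\ne0$. Moreover
\begin{equation}\label{size}
|A|\le2^{6md}.
\end{equation}

Every maximal ideal of $\T$ comes from some $f\in\cF$, so by Lemma \ref{image} the residual representation attached to it is absolutely irreducible. By a theorem of Carayol (cf. \cite{Ca94}, Th\'eor\`eme 2), applied to each local factor of $\T$, there is a continuous representation $G_\Q\to\GL_2(\T)$, unramified outside $2m$, in which $\Frob_q$ has trace $T_q$ and determinant $q$. Its reduction modulo $I$ has trivial determinant. We denote it by
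$$\rho:G_\Q\to\SL_2(A),$$
and we put $t(g)=\tr\rho(g)$. For all $g,h\in G_\Q$ we have
\begin{equation}\label{fricke}
t(g)t(h)=t(gh)+t(gh^{-1}).
\end{equation}

\begin{prop}\label{failure}
There exist $s\in\{2,3\}$ and $g_1,\dots,g_s\in G_\Q$ such that
\begin{equation}\label{differ}
\lambda\big(t(g_1^m)\cdots t(g_s^m)\big)\ne\lambda\big(t(g_1)\cdots t(g_s)\big).
\end{equation}
\end{prop}

{\it Proof:} Suppose that equality always holds, and write $u(g)=t(g^m)$.

The elements $t(g)$ generate the algebra $A$, so by (\ref{fricke}) their linear span is an ideal. By Lemma \ref{image} this ideal is contained in no maximal ideal, so it is $A$. Choose $h_1,\dots,h_N$ such that the $t(h_i)$ form a basis of $A$. By the case $s=2$, the matrix $\big(\lambda(u(h_i)u(h_j))\big)$ equals $\big(\lambda(t(h_i)t(h_j))\big)$, which is invertible. Therefore the $u(h_i)$ form a basis too.

Using both $s=2$ and $s=3$, and then (\ref{fricke}), we get for all $g$, $h$ and $i$
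\begin{multline*}
\lambda\Big(\big(u(g)u(h)-u(gh)-u(gh^{-1})\big)\,u(h_i)\Big)\\
=\lambda\Big(\big(t(g)t(h)-t(gh)-t(gh^{-1})\big)\,t(h_i)\Big)=0.
\end{multline*}
Since the pairing is non-degenerate,
\begin{equation}\label{frickeu}
u(g)u(h)=u(gh)+u(gh^{-1}).
\end{equation}

Let $P\in\F_2[X]$ be the polynomial with $P(Y+Y^{-1})=Y^m+Y^{-m}$, so that $u(g)=P(t(g))$. It is monic of degree $m$, its constant term is $0$, and its coefficient of $X$ is $\pm m=1$. Reduce (\ref{frickeu}) modulo a maximal ideal of $A$. By Lemma \ref{image} we obtain, for some $Q>m$,
$$P(\tr g)\,P(\tr h)=P(\tr gh)+P(\tr gh^{-1})\qquad\text{for all } g,h\in\SL_2(\F_Q).$$
Given $a,b\in\F_Q$, take
$$g=\begin{pmatrix}a&1\\1&0\end{pmatrix},\qquad h=\begin{pmatrix}0&1\\1&b\end{pmatrix}.$$
Then $\tr gh=0$ and $\tr gh^{-1}=ab$, so $P(a)P(b)=P(ab)$. Since $Q>m$, it follows that $P(X)P(Y)=P(XY)$ as polynomials. But the monomial $X^mY$ appears on the left side and not on the right. \hfill$\Box$

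\section{The proof of Theorem \ref{class}}

It remains to replace the elements $g_i$ of Proposition \ref{failure} by Frobenius elements at primes of controlled size. We quote the following bounds.

\begin{thm}\label{cheb}
There is an absolute constant $c$ with the following property. Let $L\ne\Q$ be a finite Galois extension of $\Q$, and let $d_L$ be the absolute value of its discriminant. Then every conjugacy class of $\Gal(L/\Q)$ is the Frobenius class of a prime $q$, unramified in $L$, such that
\begin{itemize}
\item[{\rm(a)}] $q\le d_L^{\,c}$, and in fact
\item[{\rm(b)}] $q\le(2\log d_L)^c$.
\end{itemize}
\end{thm}

Part (a) is due to Lagarias, Montgomery and Odlyzko \cite{LMO}. Part (b) combines two recent results. Cureton and Thorner (\cite{CT}, Theorem 1.1; see also \cite{Li}), building on \cite{Op}, prove that there is an absolute $\delta>0$ such that no Dedekind zeta function vanishes in the half-plane ${\rm Re}\,s>1-\delta$. Frei, Sofos and Widmer (\cite{FSW}, Theorem 1.1 and Corollary 1.2) show that such a half-plane for $\zeta_L$ gives (b), with $c$ depending only on $\delta$.\\

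Let $L_0$ be the field obtained by adjoining $\mu_{4m}$ to the fixed field of $\ker\rho$, and let $L=L_0(\mu_5)$. Since $L_0$ is unramified at $5$,
$$\Gal(L/\Q)=\Gal(L_0/\Q)\times(\Z/5\Z)^\times.$$
The primes that ramify in $L$ are $2$, $5$ and $m$. By (\ref{size}), the degree $n_L$ of $L$ satisfies $\log n_L\ll md$. We also have $\log d_L\le n_L\log(10m\,n_L)$ (cf. \cite{Se81}, Proposition 6), and therefore
\begin{equation}\label{disc}
\log\log d_L\ll md.
\end{equation}

Take $g_1,\dots,g_s$ as in Proposition \ref{failure}. For $i=1,\dots,s$, apply Theorem \ref{cheb}(b) to the class of $(g_i|_{L_0},\ i\bmod5)$. We obtain primes $q_i\nmid10m$ with $\log q_i\ll md$. They are distinct, because they lie in different classes modulo $5$. Put $z=q_1\cdots q_s$.

In $A$ we have
$$t(g_i)=T_{q_i},\qquad t(g_i^m)=T_{q_i^m}-q_iT_{q_i^{m-2}}=T_{q_i^m}+T_{q_i^{m-2}}.$$
Multiplying over $i$, we see that (\ref{differ}) reads
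$$\sum_{e\mid z}\Lambda(T_{z^m/e^2})\not\equiv\Lambda(T_z)\pmod{2R}.$$
So the conclusion of Proposition \ref{powers} fails for $z$, and hence so does its hypothesis. There is thus an admissible prime $p\le4z^m$ with $m\mid h(-p)$. It satisfies
$$\log p\le\log4+m\sum_{i=1}^s\log q_i\ll m^2d.$$
This proves Theorem \ref{class}, and with it Theorems \ref{main} and \ref{local} and Corollary \ref{galois}. \hfill$\Box$\\

{\bf Remark:} If we use only part (a) of Theorem \ref{cheb}, then (\ref{disc}) gives Theorem \ref{class} with the bound $\log\log p\ll md$. The argument of section 2 then gives Theorem \ref{local} with $\log\log p\ll n^{49/20}$, which is enough for Corollary \ref{galois}. Choosing $n$ between $(\log\log k)^{2/5}$ and twice that number, we again have $p=k^{o(1)}$. So the bound $[\Q_f:\Q]\ge(\log\log k)^{2/5}$, for $k^{1-o(1)}$ eigenforms in $S_k$, does not depend on \cite{CT}.

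\begin{thebibliography}{999}

\bibitem{BPR} S. Bettin, C. Perret-Gentil, M. Radziwi\l\l, A note on the dimension of the largest simple Hecke submodule. arXiv:1810.02006.

\bibitem{BM} N. Billerey, R. Menares, On the modularity of reducible mod $l$ Galois representations. Math. Res. Lett. 23 (2016), 15-41.

\bibitem{BL} D. Byeon, S. Lee, Divisibility of class numbers of imaginary quadratic fields whose discriminant has only two prime factors. Proc. Japan Acad. Ser. A 84 (2008), 8-10.

\bibitem{Ca86} H. Carayol, Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert. Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 409-468.

\bibitem{Ca94} H. Carayol, Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet. Contemp. Math. 165 (1994), 213-237.

\bibitem{Ch} M.-C. Chang, Short character sums for composite moduli. J. Anal. Math. 123 (2014), 1-33.

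\bibitem{CT} Cureton, Thorner, A quasi-Riemann hypothesis for Dedekind zeta functions. Axiom Math preprint, hexagon:2610.00200v2 (2026).

\bibitem{DW} L. Dieulefait, G. Wiese, On modular forms and the inverse Galois problem. Trans. Amer. Math. Soc. 363 (2011), 4569-4584.

\bibitem{Ed} B. Edixhoven, The weight in Serre's conjectures on modular forms. Invent. Math. 109 (1992), 563-594.

\bibitem{FSW} C. Frei, E. Sofos, M. Widmer, Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields. arXiv:2610.18491.

\bibitem{GM} A. Ghitza, A. McAndrew, Experimental evidence for Maeda's conjecture on modular forms. Tbilisi Math. J. 5 (2012), 55-69.

\bibitem{HM} H. Hida, Y. Maeda, Non-abelian base change for totally real fields. Pacific J. Math., Special Issue (1997), 189-217.

\bibitem{JL} H. Jacquet, R. P. Langlands, Automorphic forms on $\GL(2)$. Lecture Notes in Math. 114, Springer, 1970.

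\bibitem{KW} C. Khare, J.-P. Wintenberger, Serre's modularity conjecture (I). Invent. Math. 178 (2009), 485-504.

\bibitem{LMO} J. C. Lagarias, H. L. Montgomery, A. M. Odlyzko, A bound for the least prime ideal in the Chebotarev density theorem. Invent. Math. 54 (1979), 271-296.

\bibitem{LS} M. Lipnowski, G. J. Schaeffer, Detecting large simple rational Hecke modules for $\Gamma_0(N)$ via congruences. arXiv:1610.09690.

\bibitem{Li} B. Liu, Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis. arXiv:2610.26835.

\bibitem{MS} M. R. Murty, K. Sinha, Effective equidistribution of eigenvalues of Hecke operators. J. Number Theory 129 (2009), 681-714.

\bibitem{Na} T. Nagell, \"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper. Abh. Math. Sem. Univ. Hamburg 1 (1922), 140-150.

\bibitem{Op} OpenAI, The Quasi-Riemann Hypothesis: a zero-free half-plane ${\rm Re}\,s>7/8$. Preprint (2026), github.com/openai/math.

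\bibitem{Ri} K. A. Ribet, On $l$-adic representations attached to modular forms. Invent. Math. 28 (1975), 245-275.

\bibitem{Rob} G. Robert, Congruences entre s\'eries d'Eisenstein, dans le cas supersingulier. Invent. Math. 61 (1980), 103-158.

\bibitem{Roy} E. Royer, Facteurs $\Q$-simples de $J_0(N)$ de grande dimension et de grand rang. Bull. Soc. Math. France 128 (2000), 219-248.

\bibitem{Se73} J.-P. Serre, Formes modulaires et fonctions z\^eta $p$-adiques. Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 191-268.

\bibitem{Se81} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev. Inst. Hautes \'Etudes Sci. Publ. Math. 54 (1981), 323-401.

\bibitem{Se97} J.-P. Serre, R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$. J. Amer. Math. Soc. 10 (1997), 75-102.

\bibitem{Wi} G. Wiese, An application of Maeda's conjecture to the inverse Galois problem. Math. Res. Lett. 20 (2013), 985-993.

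\end{thebibliography}
\end{document}
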